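\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\rr}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\cp}{\mathcal P}
\newcommand{\cf}{\mathcal F}
\newcommand{\ft}{\mathfrak t}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\W}{W^{k,p(\cdot)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
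\numberwithin{equation}{section}

\begin{document}

\title[Decompositions and Traces with Variable Exponents]
{Optimal Continuity Conditions for Decompositions and Traces
of Sobolev Spaces with Variable Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $\varphi$-transform characterization and the trace theory of
Triebel-Lizorkin-type spaces with variable exponents are known for
log-H\"older continuous exponents. This article shows that, already for the
Sobolev spaces $W^{k,p(\cdot)}(\mathbb R^n)$ with $n\ge2$ and $k\ge1$, no other
linear construction works under a weaker continuity condition. Given a
modulus of continuity and a rate of decay, each of the following holds for all
exponents obeying them if and only if both are at least logarithmic: the space
is a retract of some quasi-Banach lattice; it has an unconditional basis; its
trace operator has a bounded linear right inverse. There is also a second
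threshold. For exponents which are log-H\"older continuous away from a thin
set, the approximation property is guaranteed exactly by an integral condition
of Zhikov's type. In particular, there is a continuous exponent, arbitrarily
close to $2$ and locally Lipschitz off a segment, for which
$W^{1,p(\cdot)}(\mathbb R^2)$ fails the approximation property and hence has no
Schauder basis.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Since the work of Frazier and Jawerth \cite{fj90}, a standard way to study
Besov and Triebel-Lizorkin spaces (see \cite{t83}) has been to replace them by
spaces of sequences. The $\varphi$-transform and its left inverse exhibit the
function space as a retract of a lattice, in which only the sizes of the
coefficients matter. Embeddings, interpolation, duality and traces can then be
read off from this lattice. The same scheme underlies the theory of
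Triebel-Lizorkin-type spaces, which also covers Morrey spaces and $Q$ spaces;
see \cite{ysy10}.

Spaces with a variable exponent $p(\cdot)$ arise from variational integrals with
nonstandard growth and from fluid mechanics; see \cite{kr91,dhhr11,cf13}.
Diening, H\"ast\"o and Roudenko \cite{dhr09} carried the scheme of Frazier and
Jawerth over to the spaces $F^{s(\cdot)}_{p(\cdot),q(\cdot)}(\rn)$, whose basic
example is the Sobolev space $\W(\rn)=F^k_{p(\cdot),2}(\rn)$. Afterwards,
Almeida and H\"ast\"o \cite{ah10} treated Besov spaces, Kempka \cite{k10}
obtained wavelet decompositions, and Noi \cite{n16} studied trace and extension
operators. Yang, Zhuo and Yuan \cite{yzy15} introduced the larger scale
$F^{s(\cdot),\phi}_{p(\cdot),q(\cdot)}(\rn)$ and proved its $\varphi$-transform
characterization, its atomic decomposition and a trace theorem. In all these
articles the exponent $p$ is globally log-H\"older continuous.

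Examples of Pick and R\r{u}\v{z}i\v{c}ka \cite{pr01} and of Cruz-Uribe,
Fiorenza and Neugebauer \cite{cfn03} show that no weaker modulus of continuity
or rate of decay ensures the boundedness of the Hardy-Littlewood maximal
operator on $L^{p(\cdot)}(\rn)$. Such examples, however, concern one particular
operator, and they do not exclude decompositions adapted to the exponent.
Indeed, $L^{p(\cdot)}$ is a Banach lattice for every $p$, and $\W$ on a bounded
interval is always isomorphic to one. Moreover, Zhikov \cite{z04} found that the
density of smooth functions in $W^{1,p(\cdot)}$ survives beyond the log-H\"older
class. One may therefore ask whether $\W(\rn)$ still has \emph{some}
decomposition of Frazier-Jawerth type, or at least some basis, when $p$ is less
regular. In the study of equations of $p(x)$-Laplace type, for instance, $p$ is
often only assumed to be continuous.

This article answers these questions in the negative and locates the
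thresholds. For all $n\ge2$ and $k\ge1$, the results are the following.

\begin{enumerate}
\item[(A)] Among the classes of exponents defined by a modulus of continuity and
a rate of decay, the log-H\"older class is the largest one on which $\W(\rn)$ is
always a retract of a quasi-Banach lattice, or always has an unconditional basis
(Theorem \ref{t-lattice}). On a bounded open set, both properties fail for a
generic continuous exponent (Corollary \ref{c-generic}).

\item[(B)] Consider the exponents which have modulus of continuity $O(\omega)$
and are log-H\"older continuous away from a thin set, such as a hyperplane.
All the corresponding spaces $\W(\rn)$ have the approximation property if and
only if
\begin{equation}\label{zhikov}
\int_0^1t^{\theta\omega(t)}\,\frac{dt}t=\infty
\quad\text{for every }\theta\in(0,\infty)
\end{equation}
(Theorem \ref{t-ap}). Thus, for some exponent with modulus
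$O(\log\log\frac1t/\log\frac1t)$, the separable reflexive space $\W(\rn)$ has
no Schauder basis.

\item[(C)] The log-H\"older class is also the largest one, in the sense of (A),
on which the trace operator always has a bounded linear right inverse
(Theorem \ref{t-trace}).
\end{enumerate}

All the counterexamples can be taken uniformly close to any given constant
$p_0\in(1,\infty)$, including $p_0=2$.

The closest earlier results concern the nonreflexive endpoint $p\equiv1$.
Pe{\l}czy\'nski and Wojciechowski \cite{pw02} proved that $W^{k,1}(\rn)$,
$n\ge2$, is not isomorphic to a Banach lattice, and Peetre \cite{p79} proved
that the trace operator on $W^{1,1}$ has no bounded linear right inverse. For
the Banach space structure of $L^{p(\cdot)}$ itself, see \cite{fhrs20,ab25}.

Three known ideas enter the proofs. The comparison of averaged traces of an
operator over successive generations is due to Enflo \cite{e73}; we use it in a
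form close to that of Szankowski \cite{s78} (see also \cite{cgj01} for examples
close to Hilbert space). The use of two-dimensional blocks and random signs to
rule out a lattice structure goes back to Johnson, Lindenstrauss and Schechtman
\cite{jls80}; see Komorowski and Tomczak-Jaegermann \cite{kt95} for its later
development. The use of a divergent integral to select good scales is
Zhikov's \cite{z04}.

The new point is a mechanism which produces such configurations, in a
complemented position, inside a Sobolev space. On functions whose derivatives
have size $\lambda$, the modular of $\W$ behaves like an integral with the
weight $\lambda^{p(x)}$. The relevant $\lambda$ changes with the number of
disjoint bumps that are added together, so one linear operator has to respect
several weights at once. We raise $p$ slightly on thin tubes around the edges of
a triangulation, in such a way that each edge dominates its neighbours for one
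of these weights. A bounded operator must then almost preserve, on average, the
condition that a function has no increment along a given edge. The three sides
of a triangle give three lines in a two-dimensional space, and a linear map
preserving three lines is a scalar.

We now fix the notation and the classes of exponents. From now on, $n\ge2$ and
$k\ge1$ are integers. For an open set $\Omega\subset\rn$, let $\cp(\Omega)$ be
the set of continuous functions $p$ on $\Omega$ such that
$$1<p_-:=\inf p\le p_+:=\sup p<\infty.$$
For $p\in\cp(\Omega)$, put
$$\|f\|_{p(\cdot)}:=\inf\left\{\lambda>0:\
\int_\Omega\left[\frac{|f(x)|}\lambda\right]^{p(x)}dx\le1\right\},
\qquad |u|_k:=\sum_{|\alpha|\le k}|\partial^\alpha u|.$$
The \emph{Sobolev space} $\W(\Omega)$ consists of all
$u\in W^{k,1}_{\rm loc}(\Omega)$ with $\|u\|:=\|\,|u|_k\|_{p(\cdot)}<\infty$. It
is separable and reflexive (see \cite{dhhr11}). A closed subspace of
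$\W(\Omega)$ containing $C_c^\infty(\Omega)$ is called an \emph{intermediate
space}. Examples are $\W(\Omega)$ and the closure $\W_0(\Omega)$ of
$C_c^\infty(\Omega)$. We often use that $\|f\|_{p(\cdot)}\le1$ if and only if
$\int|f|^{p(x)}dx\le1$, and that in this case
\begin{equation}\label{modular}
\|f\|_{p(\cdot)}^{p_+}\le\int_\Omega|f(x)|^{p(x)}\,dx.
\end{equation}

\begin{definition}\label{d-class}
A \emph{modulus} is a continuous, concave and nondecreasing function $\omega$ on
$[0,\infty)$ with $\omega(0)=0$ and $\omega>0$ elsewhere. A \emph{rate} is a
nonincreasing function $\vartheta:[0,\infty)\to(0,\infty)$ tending to $0$ at
infinity. The class $\cp_\omega$ consists of all $p\in\cp(\rn)$ such that
$$|p(x)-p(y)|\le C\omega(|x-y|)\quad\text{for all }x,y\in\rn$$
with some constant $C$. The class $\cp_{\omega,\vartheta}$ consists of all
$p\in\cp_\omega$ such that $|p(x)-p_\infty|\le C\vartheta(|x|)$ on $\rn$ with
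some constants $C$ and $p_\infty$. The pair $(\omega,\vartheta)$ is
\emph{logarithmic} if
\begin{equation}\label{log}
\sup_{0<t\le1}\omega(t)\log(e+1/t)<\infty\quad\text{and}\quad
\sup_{t\ge0}\vartheta(t)\log(e+t)<\infty.
\end{equation}
\end{definition}

\begin{definition}\label{d-retract}
A Banach space $X$ is a \emph{retract} of a quasi-Banach space $L$ if there are
bounded linear operators $S:X\to L$ and $R:L\to X$ with $RS=\Id$. It has the
\emph{approximation property} if $\Id$ can be approximated by bounded operators
of finite rank, uniformly on each compact set.
\end{definition}

\begin{remark}\label{r-basic}
(i) If \eqref{log} holds, then each $p\in\cp_{\omega,\vartheta}$ is globally
log-H\"older continuous. In this case the Hardy-Littlewood maximal operator
$\mathcal M$ is bounded on $L^{p(\cdot)}(\rn)$, mollifications converge in
$L^{p(\cdot)}(\rn)$, and $C_c^\infty(\rn)$ is dense in $\W(\rn)$; see
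\cite[Chapters 4 and 9]{dhhr11}.

(ii) A space with a Schauder basis has the approximation property. By a theorem
of Grothendieck (see \cite[Theorem 1.e.15]{lt77}), on a separable reflexive
space with the approximation property there is a sequence of finite rank
operators converging strongly to $\Id$.
\end{remark}

The remaining sections are arranged in this way. Section \ref{s2} contains the
construction of the exponents and the estimate behind all the negative results
(Proposition \ref{p-key}). In Section \ref{s3} it is applied to rows of
triangles, which gives (A). In Section \ref{s4} it is applied to a tree of
triangles, which gives the necessity in (B). There we also prove the sufficiency
in (B), and a sufficient condition that involves no thin set
(Theorem \ref{t-ap2}). Section \ref{s5} is devoted to (C).

A few conventions are used throughout. Scalars are real; the complex case
follows by complexification. We write $A\ls B$ if $A\le CB$ with a positive
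constant $C$ that does not depend on the quantities being varied, and $A\sim B$
if $A\ls B\ls A$. In Section \ref{s2} and in Lemma \ref{l-row}, the constants
depend only on $n$, $k$ and an upper bound for $p_+$. The indicator function of
a set $H$ is $\one_H$, the mean of $f$ over $H$ is $f_H$, and
$\mathbf e_1,\dots,\mathbf e_n$ is the standard basis of $\rn$. The symbol
$\mathbb E$ denotes the average over independent random signs $\epsilon_e$.

\section{A rigidity estimate}\label{s2}

In this section we construct exponents for which bounded operators are rigid
along the edges of a fixed triangulation.

For $m,i\in\zz$, call $v=v_{m,i}:=2^{-m}(i\mathbf e_1+\mathbf e_n)$ a
\emph{vertex}, and let $r_v:=2^{-m}$. The \emph{cell} $(m,i)$ has the five
vertices
\begin{equation}\label{cell}
\begin{gathered}
a:=v_{m,i},\qquad b:=v_{m,i+1},\\
a':=v_{m+1,2i},\qquad c:=v_{m+1,2i+1},\qquad b':=v_{m+1,2i+2},
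\end{gathered}
\end{equation}
and it is the union of the three \emph{triangles} $abc$, $aa'c$ and $bb'c$.
These triangles form a triangulation of the half-plane
$\{s\mathbf e_1+t\mathbf e_n:\ s\in\rr,\ t>0\}$. Their sides are called
\emph{edges}. The edges $e=ab$, $ac$, $bc$, $aa'$, $bb'$ have \emph{generation}
$m(e):=m$, and we let $r_e:=2^{-m(e)}$. Thus $a'c$ and $cb'$ have generation
$m+1$, and $r_e/2\le r_v\le r_e$ for each endpoint $v$ of $e$.

\begin{lemma}\label{l-partition}
There exist $\kappa\in(0,1/100)$ and functions $\chi_v\in C_c^\infty(\rn)$,
indexed by the vertices, with the following properties, where
$U_e:=\{x:\ \dist(x,e)<3\kappa r_e\}$.
\begin{enumerate}
\item[{\rm(i)}] $\supp\chi_v\subset\{x\in B(v,r_v):\ x_n>r_v/2\}$ and
$|\partial^\alpha\chi_v|\ls r_v^{-|\alpha|}$ for $|\alpha|\le k$.
\item[{\rm(ii)}] If $e=vw$ is an edge, then, on $U_e$, $\chi_v+\chi_w=1$ and
$\chi_z=0$ for $z\ne v,w$.
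\item[{\rm(iii)}] On $B(v,3\kappa r_v)$, $\chi_v=1$ and $\chi_z=0$ for $z\ne v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma_v$ be the union of the closed half-edges issuing from $v$. It lies
in $\{x:\ |x-v|\le r_v/\sqrt2,\ x_n\ge3r_v/4\}$ and misses every edge not
containing $v$. Up to translations and dilations, the triangulation has only
finitely many local configurations. Hence there is $\kappa\in(0,1/100)$ such that
$$\dist(\Sigma_v,e)\ge20\kappa\max\{r_v,r_e\}\quad\text{whenever }v\notin e.$$
Choose smooth functions $\psi_v:\rn\to[0,1]$ with
$|\partial^\alpha\psi_v|\ls r_v^{-|\alpha|}$, equal to $1$ where
$\dist(\cdot,\Sigma_v)\le6\kappa r_v$ and to $0$ where
$\dist(\cdot,\Sigma_v)\ge7\kappa r_v$. If $e=vw$, then, on $U_e$, we have
$\psi_v+\psi_w\ge1$ and all the other $\psi_z$ vanish. Let
$\Gamma:\rr\to[1/2,\infty)$ be smooth with $\Gamma(s)=s$ for $s\ge1$. The
functions $\chi_v:=\psi_v/\Gamma(\sum_z\psi_z)$ satisfy (i) and (ii). Applying
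(ii) to two different edges containing $v$ gives (iii).
\end{proof}

For a vertex $v$, let $B_v:=B(v,\kappa r_v)$ and
$$g_v(x):=\frac{x_n^{k-1}}{(k-1)!}\,\chi_v(x).$$
For $u\in W^{k,1}(B_v)$, let $\mu_v(u)$ be the mean of the trace of
$\partial_n^{k-1}u$ over the $(n-1)$-dimensional disc $B_v\cap\{x_n=r_v\}$. By
Lemma \ref{l-partition}(iii),
\begin{equation}\label{biorth}
\mu_v(g_v)=1\quad\text{and}\quad\mu_v(g_z)=0\ \text{ for }z\ne v.
\end{equation}
For an edge $e=vw$, with either orientation, define
$$\ell_e:=\mu_v-\mu_w,\qquad
Y_e:=\{g_v+g_w\}\cup\{g_z:\ vwz\text{ is a triangle}\}.$$
The functional $\ell_e$ vanishes on $Y_e$.

Let $V_e$ be the union of the sets $\supp\chi_z$, where $z$ runs over the
vertices of the two triangles containing $e$. Then $U_e\subset V_e$,
$\diam V_e\ls r_e$, and $x_n\sim r_e$ on $V_e$. Two different edges $e$ and $e'$
are \emph{neighbours} if $V_e\cap V_{e'}\ne\emptyset$. The generations of
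neighbours differ by a bounded amount, and there is an integer $J\ge3$ such that
each edge has at most $J-2$ neighbours. We call the $J-1$ integers $t$ with
\begin{equation}\label{labels}
(n-1)J<t<nJ=:\tau
\end{equation}
\emph{labels}. Going through the edges one at a time, we give each edge $e$ a
label $t_e$ so that neighbours have different labels. This labelling is fixed
from now on.

\begin{definition}\label{d-profile}
Let $\cf$ be a set of edges. Suppose that numbers $\delta_j\in(0,1]$ and
$K_j\ge1$ are given for each generation $j$ occurring in $\cf$. For
$e=vw\in\cf$, let
$$\rho_e:=\frac\kappa2\,r_eK_{m(e)}^{-t_e^2/(n-1)},\qquad
G_e:=B_v\cup B_w\cup\{x:\ \dist(x,e)\le\rho_e\},$$
$$h_e(x):=2t_e\delta_{m(e)}\max\left\{0,\,1-\frac{\dist(x,G_e)}{\rho_e}\right\}.$$
The \emph{profile} of these data is the function $h:=\sup_{e\in\cf}h_e$.
\end{definition}

The function $h_e$ vanishes outside the set
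\begin{equation}\label{bump}
B(v,2\kappa r_v)\cup B(w,2\kappa r_w)\cup\{x:\ \dist(x,e)\le2\rho_e\}\subset U_e.
\end{equation}
Every modulus $\omega$ satisfies $\min\{1,s/\rho\}\le\omega(s)/\omega(\rho)$.
Consequently,
\begin{equation}\label{modulus}
0\le h\le2\tau\sup_j\delta_j,\qquad
|h(x)-h(y)|\le2\tau\sup_{e\in\cf}\frac{\delta_{m(e)}}{\omega(\rho_e)}\;\omega(|x-y|).
\end{equation}

The main result of this section reads as follows.

\begin{proposition}\label{p-key}
Let $\cf$ and $h$ be as in Definition \ref{d-profile}. Let $I\subset\cf$ be a
set of at most $M$ edges, all of the same generation $m\ge1$, and write
$$r:=2^{-m},\quad K:=K_m,\quad\delta:=\delta_m,\quad V:=\bigcup_{e\in I}V_e.$$
Let $\Omega\supset V$ be open, $p\in\cp(\Omega)$, $p_0\in(1,\infty)$ and
$\varsigma\in\{1,-1\}$. Assume that
\begin{enumerate}
\item[{\rm(H1)}] $|p-p_0-\varsigma h|\log K\le\delta$ on $V$;
\item[{\rm(H2)}] $K^{\delta_j/\delta}\le2K$ and $K_j\ge K/2$ whenever $j$ is the
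generation of an edge in $\cf$ which is a neighbour of an edge in $I$;
\item[{\rm(H3)}] $rK^{2\tau^2}\le1$;
\item[{\rm(H4)}] $\gamma_t:=r^nK^{\varsigma p_0t/\delta}K^{t^2}\in[1/M,1]$ for
every label $t$.
\end{enumerate}
Then there exist a partition $\{I_i\}_i$ of $I$ and positive numbers
$\alpha_i,\beta_i$ with $\sum_i\alpha_i\beta_i\ls M$ such that, for every $i$
and all choices of signs,
\begin{align}
\sum_{e\in I_i}|\ell_e(u)|&\le\alpha_i\,\|\one_V|u|_k\|_{p(\cdot)}
&&\text{for all }u\in\W(\Omega),\label{key-a}\\
\Big\|\sum_{e\in I_i}\pm y_e\Big\|&\le\beta_iK^{-1/p_+}
&&\text{for all choices of }y_e\in Y_e,\label{key-b}\\
\Big\|\sum_{e\in I_i}\pm g_{v(e)}\Big\|&\le\beta_i
&&\text{for all choices of endpoints }v(e)\text{ of }e.\label{key-c}
\end{align}
\end{proposition}

Before proving it, we record its consequence for operators.

\begin{corollary}\label{c-key}
Under the assumptions of Proposition \ref{p-key}, let $T$ be a bounded linear
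operator on an intermediate space $X\subset\W(\Omega)$, and let
$\Delta_T(e):=\max_{y\in Y_e}|\ell_e(Ty)|$. Then
\begin{equation}\label{rigid}
\sum_{e\in I}\Delta_T(e)\ls MK^{-1/p_+}\|T\|
\end{equation}
and, for all choices of endpoints $v(e)$ of $e$,
\begin{equation}\label{diag}
\sum_{e\in I}|\ell_e(Tg_{v(e)})|\ls
M\sup_{u\in X,\,\|u\|\le1}\|\one_V|Tu|_k\|_{p(\cdot)}.
\end{equation}
\end{corollary}

\begin{proof}
Take any $y_e\in X$, and let $s_e$ be the sign of $\ell_e(Ty_e)$. With
$y:=\sum_{e\in I_i}\epsilon_ey_e$, the estimate \eqref{key-a} gives
$$\sum_{e\in I_i}|\ell_e(Ty_e)|
=\mathbb E\sum_{e\in I_i}s_e\epsilon_e\ell_e(Ty)
\le\alpha_i\,\mathbb E\|\one_V|Ty|_k\|_{p(\cdot)}.$$
Now apply \eqref{key-b}, respectively \eqref{key-c}, and sum over $i$.
\end{proof}

The proof of Proposition \ref{p-key} uses the following form of the Poincar\'e
inequality.

\begin{lemma}\label{l-poincare}
For each $e\in\cf$ there is a function $\sigma_e\ge0$, vanishing outside $G_e$,
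such that $\sigma_e\ls\rho_e^{1-n}$, $\int\sigma_e\,dx\ls r_e$, and
$$|\ell_e(u)|\le\int\sigma_e|u|_k\,dx\quad\text{for all }u\in W^{k,1}(U_e).$$
\end{lemma}

\begin{proof}
Let $e=vw$, $\rho:=\rho_e$ and $f:=\partial_n^{k-1}u$. By approximation, we may
assume that $f$ is smooth. Slide a ball of radius $\rho$ along $e$ at unit
speed. Each point stays in this ball for a time at most $2\rho$, and hence
$$|f_{B(v,\rho)}-f_{B(w,\rho)}|\ls\rho^{1-n}\int_{\{\dist(x,e)\le\rho\}}|\nabla f|\,dx.$$
Let $z\in\{v,w\}$. Since $|\frac d{ds}f_{B(z,s)}|\le|\nabla f|_{B(z,s)}$ and
$\rho\le\kappa r_z$, integration over $s\in[\rho,\kappa r_z]$ gives
$$|f_{B(z,\rho)}-f_{B_z}|\ls\int_{B_z}(\max\{\rho,|x-z|\})^{1-n}|\nabla f|\,dx.$$
Finally, the trace and Poincar\'e inequalities in $W^{1,1}(B_z)$ give
$|\mu_z(u)-f_{B_z}|\ls r_z^{1-n}\int_{B_z}|\nabla f|\,dx$. Thus a constant
multiple of
$$\rho^{1-n}\one_{\{\dist(x,e)\le\rho\}}
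+\sum_{z\in\{v,w\}}(\max\{\rho,|x-z|\})^{1-n}\one_{B_z}$$
has all the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-key}]
Fix a label $t$ and let $\gamma:=\gamma_t$. By (H4), the edges of $I$ with label
$t$ can be divided into at most $2\gamma M+1\le3\gamma M$ groups, each having at
most $1/\gamma$ elements. These groups, for all $t$, form the partition. Within
a group, the sets $V_e$ are pairwise disjoint. Let
$\lambda:=K^{\varsigma t/\delta}$. Then, by (H1),
\begin{equation}\label{weight}
\gamma=r^n\lambda^{p_0}K^{t^2},\qquad
\lambda^{p(x)}\sim\lambda^{p_0}K^{th(x)/\delta}\quad\text{for }x\in V.
\end{equation}
We show that, for a group $I_i$ with label $t$, one can take
$\alpha_i:=C\lambda r/\gamma$ and $\beta_i:=C/(\lambda r)$. This gives
$\sum_i\alpha_i\beta_i\le3C^2JM$.

\emph{Step 1)} We prove \eqref{key-a}. Let $e\in I_i$. On $G_e$ we have
$h\ge2t\delta$. Since $\rho_e^{1-n}\sim r^{1-n}K^{t^2}$, it follows from
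\eqref{weight} that
$$\sigma_e(x)\lambda^{-p(x)}\ls r^{1-n}K^{t^2}\lambda^{-p_0}K^{-2t^2}=\frac r\gamma.$$
Assume that $\|\one_V|u|_k\|_{p(\cdot)}\le1$. By Lemma \ref{l-poincare} and the
inequality $s\le\lambda+\lambda^{1-p(x)}s^{p(x)}$, valid for $s\ge0$, we obtain
$$|\ell_e(u)|\ls\lambda r+\frac{\lambda r}\gamma\int_{G_e}|u|_k^{p(x)}\,dx.$$
There are at most $1/\gamma$ edges in $I_i$, and their sets $G_e$ are disjoint
subsets of $V$. Summing over $e\in I_i$ proves \eqref{key-a}.

\emph{Step 2)} We prove \eqref{key-b}. Let $e\in I_i$ and $y\in Y_e$. Then
$y=\chi x_n^{k-1}/(k-1)!$, where $\chi$ is supported in $V_e$ and, by Lemma
\ref{l-partition}, is locally constant on the open set
$$O:=U_e\cup\bigcup_zB(z,3\kappa r_z).$$
Since $x_n\sim r$ on $V_e$, we have $|\partial^\alpha y|\ls r^{k-1-|\alpha|}$
for $|\alpha|\le k$, and the derivatives of order $k$ vanish on $O$. Therefore
\begin{equation}\label{size}
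r|y|_k\ls1\ \text{ on }V_e,\qquad r|y|_k\ls r\ \text{ on }V_e\cap O.
\end{equation}
On $V_e$, only $e$ and its neighbours contribute to $h$. For each such edge
$e'\in\cf$, (H2) implies that
\begin{equation}\label{neigh}
K^{th_{e'}/\delta}\ls K^{2tt_{e'}},\qquad
|\{x:\ \dist(x,e')\le2\rho_{e'}\}|\ls r^nK^{-t_{e'}^2}.
\end{equation}
In particular, $rK^{th/\delta}\ls1$ on $V_e$ by (H3). By \eqref{weight} and
\eqref{size}, we get
$$\int_{V_e\cap O}(\lambda r|y|_k)^{p(x)}\,dx\ls r^n\lambda^{p_0}.$$
By \eqref{bump}, on $V_e\setminus O$ the function $h_e$ vanishes, and $h_{e'}$
vanishes outside the tube appearing in \eqref{neigh}. Hence, with the sum taken
over the neighbours $e'$ of $e$,
\begin{equation}\label{parabola}
\int_{V_e\setminus O}(\lambda r|y|_k)^{p(x)}\,dx
\ls r^n\lambda^{p_0}\Big[1+\sum_{e'}K^{2tt_{e'}-t_{e'}^2}\Big].
\end{equation}
Now $2tt_{e'}-t_{e'}^2=t^2-(t-t_{e'})^2\le t^2-1$, because $t_{e'}\ne t$.
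Altogether,
$$\int(\lambda r|y|_k)^{p(x)}\,dx\ls r^n\lambda^{p_0}K^{t^2-1}=\frac\gamma K.$$
The functions $y_e$, $e\in I_i$, have disjoint supports, and there are at most
$1/\gamma$ of them. Thus
$$\int\Big(\lambda r\Big|\sum_{e\in I_i}\pm y_e\Big|_k\Big)^{p(x)}dx\ls\frac1K,$$
and \eqref{key-b} follows from \eqref{modular} after division by a constant.

\emph{Step 3)} To prove \eqref{key-c}, repeat Step 2) with $y:=g_{v(e)}$ and
$O:=\bigcup_zB(z,3\kappa r_z)$. The only change is that the sum in
\eqref{parabola} now also contains the term $K^{t^2}$, coming from $e'=e$. So
$\gamma/K$ is replaced by $\gamma$, and \eqref{key-c} follows.
\end{proof}

\begin{remark}\label{r-translate}
Proposition \ref{p-key} and Corollary \ref{c-key} remain true if all the sets,
functions and functionals involved are translated by the same vector. We keep
the same notation for the translated objects.
\end{remark}

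\section{Optimality of the $\varphi$-transform characterization}\label{s3}

In this section we determine when $\W(\rn)$ can be described by a lattice. Let
$f^k_{p(\cdot),2}(\rn)$ be the Banach lattice of all sequences $\{s_Q\}_Q$,
indexed by the dyadic cubes of side length at most $1$, for which
$$\Big\|\Big\{\sum_Q\big[|Q|^{-\frac kn-\frac12}|s_Q|\one_Q\big]^2\Big\}^{1/2}
\Big\|_{p(\cdot)}<\infty.$$

\begin{theorem}\label{t-lattice}
For a modulus $\omega$ and a rate $\vartheta$, the following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] The pair $(\omega,\vartheta)$ is logarithmic.
\item[{\rm(ii)}] For every $p\in\cp_{\omega,\vartheta}$, $\W(\rn)$ is a retract
of $f^k_{p(\cdot),2}(\rn)$.
\item[{\rm(iii)}] For every $p\in\cp_{\omega,\vartheta}$, $\W(\rn)$ has an
unconditional basis.
\item[{\rm(iv)}] For every $p\in\cp_{\omega,\vartheta}$, $\W(\rn)$ is a retract
of some quasi-Banach lattice.
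\end{enumerate}
If {\rm(i)} fails, then, for any $p_0\in(1,\infty)$ and $\varepsilon>0$, there
is $p\in\cp_{\omega,\vartheta}$, locally Lipschitz on $\rn\setminus\{0\}$ and
with $|p-p_0|\le\varepsilon$, such that no intermediate space $X\subset\W(\rn)$
is a retract of a quasi-Banach lattice.
\end{theorem}

\begin{corollary}\label{c-generic}
Let $\Omega\subset\rn$ be nonempty, open and bounded. Equip
$\{p\in C(\overline\Omega):\ \min p>1\}$ with the uniform metric. For all $p$ in
a dense $G_\delta$ subset of this space, neither $\W(\Omega)$ nor $\W_0(\Omega)$
is a retract of a quasi-Banach lattice. In particular, neither has an
unconditional basis.
\end{corollary}

\begin{remark}
(i) The sequence spaces $f^{s(\cdot),\phi}_{p(\cdot),q(\cdot)}(\rn)$ of
\cite{yzy15} are quasi-Banach lattices, and so are their weighted, Besov and
2-microlocal relatives. For the exponents in Theorem \ref{t-lattice}, none of
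them describes $\W(\rn)$, whatever the parameters and whatever linear analysis
and synthesis operators are used.

(ii) The counterexamples include the closure of $C_c^\infty$, so they do not
rest on a lack of density of smooth functions.

(iii) Theorem \ref{t-lattice} concerns classes of exponents. An individual
exponent may behave well without being log-H\"older continuous; see
\cite{l05}.
\end{remark}

To prove these results, we apply Proposition \ref{p-key} to the following
configuration. A \emph{row} with parameters $(m,N,K,\delta)$ consists of the $N$
triangles $abc$ of the cells $(m,i)$, $0\le i<N$. We let $\cf=I$ be the set of
their $3N$ sides, and $M:=3N$, $K_m:=K$, $\delta_m:=\delta$. Then (H2) holds
trivially, and $\diam V\ls N2^{-m}$. Translates of a row are also called rows. A
row is \emph{adapted} to $p\in\cp(\Omega)$ if $V\subset\Omega$ and (H1), (H3),
(H4) hold for some $p_0$ and $\varsigma$.

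\begin{lemma}\label{l-row}
Suppose that a row with parameters $(m,N,K,\delta)$ is adapted to
$p\in\cp(\Omega)$. Let $X\subset\W(\Omega)$ be an intermediate space, $L$ a
quasi-Banach lattice, and $S:X\to L$, $R:L\to X$ bounded linear operators with
$RS=\Id$. Then $\|R\|\,\|S\|\gs K^{1/p_+}$.
\end{lemma}

\begin{proof}
Let $\mathcal Y\subset X$ be the span of the sets $Y_e$, $e\in I$, and let
$\mathcal L\subset X^*$ be the span of the $\ell_e$, $e\in I$. Both are finite
dimensional. We claim that there are a finite measure $\nu$ and linear maps
$y\mapsto\widehat y$ from $\mathcal Y$ to $L^\infty(\nu)$ and
$\ell\mapsto\widehat\ell$ from $\mathcal L$ to $L^1(\nu)$ such that
\begin{equation}\label{repr}
\int\widehat\ell\,\widehat y\,d\nu=\ell(y),\qquad
\int|\widehat\ell\,\widehat y|\,d\nu\le\|R\|\,\|S\|\,\|\ell\|\,\|y\|.
\end{equation}
Indeed, let $f_0$ be the sum of $|Sy|$ over a basis of $\mathcal Y$. By the
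Kakutani-Yosida representation theorem (see \cite[Section 45]{lz71}), the ideal
of $L$ generated by $f_0$ can be identified with a uniformly dense sublattice of
a space $C(\Sigma)$, with $\Sigma$ compact and $f_0$ corresponding to $1$. Let
$\widehat y$ be the function corresponding to $Sy$. The functional $\ell\circ R$
is bounded for the uniform norm on this ideal. So it is given by a signed Radon
measure $\nu_\ell$, which depends linearly on $\ell$, and
$$\int|\widehat y|\,d|\nu_\ell|=\sup\{|\ell(Rf)|:\ f\in L,\ |f|\le|Sy|\}
\le\|\ell\|\,\|R\|\,\|Sy\|.$$
Taking $\nu:=\sum_{e\in I}|\nu_{\ell_e}|$ and $\widehat\ell:=d\nu_\ell/d\nu$
proves the claim.

Let $y_e\in Y_e$, and let $I_i$ be as in Proposition \ref{p-key}. By the
Cauchy-Schwarz and Khintchine inequalities, we have, pointwise,
$$\sum_{e\in I_i}|\widehat\ell_e\,\widehat y_e|
\ls\mathbb E\Big|\sum_{e\in I_i}\epsilon_e\widehat\ell_e\Big|\;
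\mathbb E\Big|\sum_{e\in I_i}\epsilon_e\widehat y_e\Big|.$$
We integrate, use \eqref{repr}, \eqref{key-a} and \eqref{key-b}, and sum over
$i$. This gives
\begin{equation}\label{lattice-upper}
\sum_{e\in I}\int|\widehat\ell_e\,\widehat y_e|\,d\nu
\ls NK^{-1/p_+}\|R\|\,\|S\|.
\end{equation}

For a lower bound, observe that, if $\xi_1+\xi_2+\xi_3=0=\eta_1+\eta_2+\eta_3$,
then
\begin{equation}\label{three}
|\xi_1\eta_2|\le2s,\quad\text{where }s:=|\xi_1\eta_1|+|\xi_2\eta_2|+|\xi_3\eta_3|.
\end{equation}
Indeed, the sum of $\xi_1\eta_2$ and $\xi_2\eta_1$ equals
$\xi_3\eta_3-\xi_1\eta_1-\xi_2\eta_2$ and so has absolute value at most $s$.
Their product has absolute value at most $s^2$. Hence one of them has absolute
value at most $s$, and the other at most $2s$.

In a triangle $abc$ of the row, choose $y_{bc}:=g_a$, $y_{ca}:=g_b$ and
$y_{ab}:=g_a+g_b$. The three functionals $\mu_b-\mu_c$, $\mu_c-\mu_a$,
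$\mu_a-\mu_b$ have sum zero, and so do the three functions $y_{bc}$, $y_{ca}$,
$-y_{ab}$. By \eqref{biorth}, \eqref{repr} and \eqref{three},
$$1=(\mu_b-\mu_c)(g_b)\le2\sum_{e\in\{bc,\,ca,\,ab\}}
\int|\widehat\ell_e\,\widehat y_e|\,d\nu.$$
Summing over the $N$ triangles and comparing with \eqref{lattice-upper}, we
obtain the lemma.
\end{proof}

\begin{lemma}\label{l-exponent}
Suppose that $(\omega,\vartheta)$ is not logarithmic. Let $p_0\in(1,\infty)$ and
$0<\varepsilon<\min\{1,p_0-1\}$. Then there is $p\in\cp_{\omega,\vartheta}$,
locally Lipschitz on $\rn\setminus\{0\}$ and with $|p-p_0|\le\varepsilon$, which
has adapted rows with arbitrarily large $K$. Moreover, the edges $ab$ of these
rows lie on the $x_1$-axis.
\end{lemma}

\begin{proof}
All rows below are translated so that their edges $ab$ lie on the $x_1$-axis.

\emph{Case 1)} The first condition in \eqref{log} fails. Then
$\limsup_{m\to\infty}m\,\omega(4^{-m})=\infty$. For large $m$, let
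$\delta:=\omega(4^{-m})$ and
\begin{equation}\label{small-row}
\varsigma:=1,\qquad K:=2^{m\delta/(Jp_0)},\qquad
N:=\big\lceil2^{m(1-1/J)}\big\rceil.
\end{equation}
Then
\begin{equation}\label{gamma}
\gamma_t=2^{-m(n-t/J)}K^{t^2},\quad\text{where }\
\frac1J\le n-\frac tJ\le1-\frac1J
\end{equation}
by \eqref{labels}. Since $\delta\to0$, we have $K=2^{o(m)}$. Hence, for all
large $m$, (H3) and (H4) hold and $\rho_e\ge4^{-m}$ for $e\in I$. Also,
$\diam V\ls2^{-m/J}\to0$. By \eqref{modulus}, for large $m$ the profile
satisfies
\begin{equation}\label{profile-bounds}
0\le h\le\varepsilon,\qquad|h(x)-h(y)|\le2\tau\omega(|x-y|).
\end{equation}
Since $K$ is unbounded as $m\to\infty$, for each $l\in\nn$ we can choose such a
row with $K\ge l$ and $V\subset B(2^{-l}\mathbf e_1,2^{-l-2})$. Let $h^{(l)}$ be
its profile. These balls are pairwise disjoint and lie in $B(0,1)$. Therefore
$p:=p_0+\sup_lh^{(l)}$ has all the required properties.

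\emph{Case 2)} The second condition in \eqref{log} fails. Let $l\in\nn$,
$K:=l+1$ and $\varsigma:=-1$. Fix $m$ so large that (H3) holds and
$\diam V\le N/8$ for every $N$. Let $r:=2^{-m}$ and
$\rho:=\frac\kappa2rK^{-\tau^2}$, so that $\rho\le\rho_e$ for all $e\in I$. For
large $D$, put
$$N:=\lceil D\rceil,\qquad\delta:=\frac{p_0\tau\log K}{\log(r^nD)}.$$
Then $1/D=r^nK^{-p_0\tau/\delta}\le\gamma_t\le r^nK^{t^2}\le1$, which gives
(H4). The row can be placed so that $V\subset\{D/2<|x|<D\}$. As $D\to\infty$,
the product $\delta\log D$ stays bounded, while $\vartheta(D)\log D$ does not.
Thus there are arbitrarily large $D=D_l$ with
$$2\tau\delta\le\min\{\vartheta(D),\,\omega(\rho),\,\varepsilon\}.$$
For such $D$, the profile $h^{(l)}$ satisfies \eqref{profile-bounds} and
$h^{(l)}(x)\le\vartheta(|x|)$. We choose $D_{l+1}>2D_l$ and let
$p:=p_0-\sup_lh^{(l)}$.
\end{proof}

We can now prove the two main results of this section.

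\begin{proof}[Proof of Theorem \ref{t-lattice}]
Assume (i), and let $p\in\cp_{\omega,\vartheta}$. Then
$\W(\rn)=F^k_{p(\cdot),2}(\rn)$ by \cite[Section 4]{dhr09}, and the
$\varphi$-transform makes this space a retract of $f^k_{p(\cdot),2}(\rn)$ by
\cite{dhr09} (see also \cite[Theorem 2.3]{yzy15}). This is (ii). Moreover,
$(1-\Delta)^{k/2}$ is an isomorphism from $\W(\rn)$ onto $L^{p(\cdot)}(\rn)$ by
\cite{as06,ghn07}, and $L^{p(\cdot)}(\rn)$ has an unconditional wavelet basis by
\cite{i08} (see also \cite{k10}). This gives (iii).

A space with an unconditional basis is isomorphic to a Banach lattice. So each
of (ii) and (iii) implies (iv). The last assertion of the theorem follows from
Lemmas \ref{l-row} and \ref{l-exponent}, and it shows that (iv) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-generic}]
For $l\in\nn$, consider the exponents for which every factorization $RS=\Id$ of
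an intermediate space through a quasi-Banach lattice satisfies
$\|R\|\,\|S\|\ge l$. Let $\mathcal O_l$ be the interior of this set. By Baire's
theorem, it suffices to show that $\mathcal O_l$ is dense.

The exponents $q$ which equal a constant $p_0$ on some ball $B\subset\Omega$ are
dense. Fix such a $q$. Take the row given by \eqref{small-row} with
$\delta:=m^{-1/2}$. As in Case 1) above, for large $m$ it satisfies (H3) and
(H4) and can be placed so that $V\subset B$. It is then adapted to every $p$ in
a neighbourhood of $q+h$. As $m\to\infty$, we have $K\to\infty$ and $h\to0$
uniformly. By Lemma \ref{l-row}, $q+h\in\mathcal O_l$ for all large $m$.
\end{proof}

\section{The approximation property}\label{s4}

In this section we show that the approximation property persists somewhat beyond
the log-H\"older class and then breaks down. A closed set $Z\subset\rn$ is
called \emph{thin} if there are $C,d>0$ such that
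\begin{equation}\label{thin}
|\{y\in B(x,r):\ \dist(y,Z)<sr\}|\le Cs^dr^n
\quad\text{for all }x\in\rn,\ r,s\in(0,1].
\end{equation}
Hyperplanes, Lipschitz graphs and their closed subsets are thin.

\begin{theorem}\label{t-ap}
For a modulus $\omega$, the following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] The condition \eqref{zhikov} holds.
\item[{\rm(ii)}] $\W(\rn)$ has the approximation property whenever
$p\in\cp_\omega$ and, for some thin set $Z$, $p$ is log-H\"older continuous on
each compact subset of $\rn\setminus Z$.
\end{enumerate}
Suppose that {\rm(i)} fails. Let $\Omega\subset\rn$ be nonempty and open,
$p_0\in(1,\infty)$ and $\varepsilon\in(0,1)$. Then there is $p\in\cp_\omega$
with $p_0\le p\le p_0+\varepsilon$, locally Lipschitz off a segment and equal to
$p_0$ outside a compact subset of $\Omega$, with the following property. On no
intermediate space $X\subset\W(\Omega)$ is $\Id$ the strong limit of a sequence
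of compact operators. In particular, every such $X$ fails the approximation
property and has no Schauder basis.
\end{theorem}

Under a stronger condition on $\omega$, no assumption on the singular set is
needed.

\begin{theorem}\label{t-ap2}
Let $\omega$ be a modulus with
$\omega(t)\log\frac1t=o(\log\log\log\frac1t)$ as $t\to0$. Then $\W(\rn)$ has the
approximation property for every $p\in\cp_\omega$.
\end{theorem}

\begin{remark}\label{r-ap}
(i) Since $\omega$ is nondecreasing, the integral in \eqref{zhikov} diverges if
and only if
\begin{equation}\label{series}
\sum_{j=1}^\infty2^{-\theta j\omega(2^{-j})}=\infty.
\end{equation}
Thus \eqref{zhikov} holds if $\omega(t)\log\frac1t=o(\log\log\frac1t)$, and it
fails if $\omega(t)\log\frac1t\sim\log\log\frac1t$ near $0$. For one value of
$\theta$, determined by $n$ and the exponent, the divergence of this integral is
Zhikov's sufficient condition for the density of smooth functions \cite{z04}.

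(ii) For the exponents in the last part of Theorem \ref{t-ap}, no linear
approximation scheme with finite dimensional ranges converges for all
$u\in\W_0(\Omega)$. This applies, for instance, to every sequence of bounded
finite element projections.

(iii) We do not know whether the assumption involving $Z$ can be dropped from
Theorem \ref{t-ap}(ii). For the whole class $\cp_\omega$, the moduli satisfying
\eqref{zhikov} but not the condition of Theorem \ref{t-ap2} are not decided here.
\end{remark}

We first construct the counterexample.

\begin{proof}[Proof of Theorem \ref{t-ap}: the case in which {\rm(i)} fails]
Suppose that the series in \eqref{series} converges for some $\theta>0$. We may
assume that $0\in\Omega$.

\emph{Step 1)} We define the exponent. With $A:=4\theta Jp_0(p_0+1)$, let
$$b_m:=A\sum_{j=m+1}^{2m}\omega(4^{-j}),\qquad\delta_m:=\frac{b_m}m,\qquad
K_m:=2^{b_m/(Jp_0)}.$$
Then $A\omega(2^{-4m})\le\delta_m\le A\omega(4^{-m})$ and
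$|b_{m+1}-b_m|\le2A\omega(4^{-m})$. In particular, $K_m=2^{o(m)}$ and
\begin{equation}\label{summable}
\sum_{m=1}^\infty K_m^{-1/(p_0+1)}
\le\sum_{m=1}^\infty2^{-4m\theta\omega(2^{-4m})}<\infty.
\end{equation}
Let $m_0\ge3$ be large. For $m\ge m_0$, let $\cf_m$ be the set of edges $ab$,
$ac$, $bc$, $aa'$, $bb'$ of the cells $(m,i)$ with $0\le i<2^{m-m_0}$. It has at
most $2^m$ elements. Let $h$ be the profile of $\cf:=\bigcup_{m\ge m_0}\cf_m$,
and let $p:=p_0+h$.

If $m_0$ is large, then all the sets $V_e$, $e\in\cf$, lie in one compact subset
of $\Omega$, and $\rho_e\ge4^{-m}$ for $e\in\cf_m$. By \eqref{modulus}, we then
have $0\le h\le\varepsilon$ and $p\in\cp_\omega$. The sets $V_e$, $e\in\cf$,
accumulate only at the segment $Z:=[0,2^{-m_0}\mathbf e_1]$. Hence $p$ is locally
Lipschitz off $Z$.

We check the assumptions of Proposition \ref{p-key} for $I=\cf_m$, $M=2^m$ and
$\varsigma=1$. Clearly (H1) holds. If $|j-m|$ stays bounded and $m\to\infty$,
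then $b_j=b_m+o(1)$ and $m\delta_j=b_j+(m-j)\delta_j=b_m+o(1)$. Since
$K_m^{\delta_j/\delta_m}=2^{m\delta_j/(Jp_0)}$, this gives (H2). Finally,
$\gamma_t$ is given by \eqref{gamma}, so (H3) and (H4) follow from
$K_m=2^{o(m)}$. Thus, for a large $m_0$, all the assumptions hold for every
$m\ge m_0$. We fix such an $m_0$; the constants below may depend on it.

\emph{Step 2)} We compare successive generations. Let $T$ be a bounded operator
on an intermediate space $X$. For an ordered pair $(v,w)$ with $vw\in\cf$, let
$$d(v,w):=(\mu_v-\mu_w)(Tg_v).$$
Then $d(v,w)-d(w,v)=(\mu_v-\mu_w)(T(g_v+g_w))$. If $vwz$ is a triangle, then
$d(v,w)-d(v,z)=(\mu_z-\mu_w)(Tg_v)$. Consequently,
\begin{equation}\label{moves}
|d(v,w)-d(w,v)|\le\Delta_T(vw),\qquad|d(v,w)-d(v,z)|\le\Delta_T(wz).
\end{equation}
In a cell as in \eqref{cell}, apply \eqref{moves} along the two chains
\begin{gather*}
(a,b)\to(a,c)\to(a,a')\to(a',a)\to(a',c),\\
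(a,b)\to(a,c)\to(c,a)\to(c,b)\to(c,b').
\end{gather*}
The first uses the edges $bc$, $a'c$, $aa'$, $ac$, and the second uses $bc$,
$ac$, $ab$, $bb'$. Hence
\begin{equation}\label{cell-est}
\Big|d(a,b)-\frac{d(a',c)+d(c,b')}2\Big|
\le\sum_{e\text{ an edge of the cell}}\Delta_T(e).
\end{equation}
For $m\ge m_0$, define
$$\ft_m(T):=2^{m_0-m}\sum_{0\le i<2^{m-m_0}}d(v_{m,i},v_{m,i+1}).$$
By \eqref{biorth}, $\ft_m(\Id)=1$. Each edge belongs to at most two cells. So
\eqref{cell-est} and \eqref{rigid} give
\begin{equation}\label{increment}
|\ft_m(T)-\ft_{m+1}(T)|\ls2^{-m}\sum_{e\in\cf_m\cup\cf_{m+1}}\Delta_T(e)
\ls\big(K_m^{-1/p_+}+K_{m+1}^{-1/p_+}\big)\|T\|.
\end{equation}

\emph{Step 3)} Let $T$ be compact. The sets $V_e$, $e\in\cf_m$, lie in a strip
$H_m:=\{0<x_n<C2^{-m}\}$. The seminorms
$u\mapsto\|\one_{H_m}|u|_k\|_{p(\cdot)}$ are bounded by $\|u\|$ and tend to $0$
pointwise on $X$. Hence they tend to $0$ uniformly on compact sets, and
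\eqref{diag} shows that $\ft_m(T)\to0$. Together with \eqref{increment}, this
yields
$$|\ft_m(T)|\le\varepsilon_m\|T\|,\qquad
\text{where }\varepsilon_m:=C\sum_{j\ge m}K_j^{-1/p_+}.$$
By \eqref{summable} and $p_+\le p_0+1$, we have $\varepsilon_m\to0$.

Suppose that compact operators $T_l$ converge strongly to $\Id$. Then
$\Lambda:=\sup_l\|T_l\|$ is finite by the uniform boundedness principle. For
every $m\ge m_0$ we get
$$1=\ft_m(\Id)=\lim_{l\to\infty}\ft_m(T_l)\le\varepsilon_m\Lambda,$$
which is impossible. In view of Remark \ref{r-basic}(ii), this proves the last
part of the theorem. Since $Z$ is thin, it also shows that (ii) implies (i).
\end{proof}

We turn to the positive results. Let $p\in\cp_\omega$ and $X:=\W(\rn)$. Let
$u_i\in X$ and $u_i^*\in X^*$, $i\in\nn$, satisfy $\|u_i\|=1$ and
$\sum_i\|u_i^*\|<\infty$, and suppose that the functional
\begin{equation}\label{tensor}
\ft(T):=\sum_{i=1}^\infty u_i^*(Tu_i)
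\end{equation}
vanishes on all operators of finite rank. By Grothendieck's criterion (see
\cite[Theorem 1.e.4]{lt77}), $X$ has the approximation property if and only if
$\ft(\Id)=0$ for every such $\ft$. We fix one such $\ft$.

Choose $\eta\in C_c^\infty(B(0,1))$ with $\int\eta\,dx=1$ and
$\int x^\alpha\eta\,dx=0$ for $1\le|\alpha|<k$. For $j\in\nn$, let
$$E_ju:=2^{jn}\eta(2^j\cdot)*u,\qquad
a_j(x):=2^j|x|^{1-n}\one_{B(0,2^{-j})}(x).$$
Note that $|E_jf|\ls a_j*|f|$. Write $M_\psi u:=\psi u$. Three lemmas are needed.

\begin{lemma}\label{l-reduce}
\begin{enumerate}
\item[{\rm(i)}] If $\ft(M_\psi)=0$ for all $\psi\in C_c^\infty(\rn)$, then
$\ft(\Id)=0$.
\item[{\rm(ii)}] $\ft(M_\psi E_j)=0$ for all $\psi\in C_c^\infty(\rn)$ and
$j\in\nn$.
\item[{\rm(iii)}] If $\psi\in C_c^\infty(\rn)$ and $p$ is log-H\"older continuous
on a neighbourhood of $\supp\psi$, then $\ft(M_\psi)=0$.
\end{enumerate}
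\end{lemma}

\begin{proof}
By the uniform boundedness principle and dominated convergence, $\ft$ is
continuous along strongly convergent sequences. If $\psi=1$ near $0$, then
$M_{\psi(\cdot/l)}\to\Id$ strongly as $l\to\infty$. This gives (i). The operator
$M_\psi E_j$ has a kernel in $C_c^\infty(\rn\times\rn)$. Hence it is a norm limit
of finite rank operators, which gives (ii). In (iii), the restriction of $p$ to
a compact neighbourhood of $\supp\psi$ extends to a globally log-H\"older
continuous exponent (see \cite[Proposition 4.1.7]{dhhr11}). So
$M_\psi E_j\to M_\psi$ strongly by Remark \ref{r-basic}(i), and (ii) applies.
\end{proof}

\begin{lemma}\label{l-average}
Let $B$ be a ball. There are $\theta,\epsilon>0$ such that the following holds
for all large $j$, with $L_j:=2^{\theta j\omega(2^{-j})}$. Suppose that $f$
vanishes outside a set $H\subset B$, and that $|H\cap3Q|\le\xi|Q|$ for all dyadic
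cubes $Q$ of side length $2^{-j}$. Then
$$\|a_j*|f|\,\|_{p(\cdot)}\ls L_j\,\xi^\epsilon\|f\|_{p(\cdot)}.$$
\end{lemma}

\begin{proof}
Let $\epsilon:=\min\{1/(4n),1-1/p_-\}$. We may assume that $f\ge0$ and
$\|f\|_{p(\cdot)}=1$. Write $f=f'+f''$ with $f':=f\one_{\{f>1\}}$. Let $Q$ be a
dyadic cube of side length $2^{-j}$. We have
$$\|a_j\|_{L^b}\ls|Q|^{1/b-1}\quad\text{whenever }1-\frac1{2n}\le\frac1b\le1.$$
By H\"older's inequality with $1/b=1-\epsilon$, we get
$a_j*f''\le a_j*\one_H\ls\xi^\epsilon$. Since $a_j*f$ vanishes outside a fixed
ball, it follows that $\|a_j*f''\|_{p(\cdot)}\ls\xi^\epsilon$.

Let $q_0$ and $q_1$ be the infimum and the supremum of $p$ on $3Q$. There is
$\theta>0$, independent of $j$ and $Q$, with
$n(q_1-q_0)\le\theta\omega(2^{-j})$. Thus $|Q|^{1/q_1-1/q_0}\le L_j$, and
$1/q_0-1/q_1\le1/(4n)$ for large $j$. Let $1/s:=1/q_0+\epsilon\le1$ and
$m_Q:=\int_{3Q}f^{p(x)}dx\le1$. By the inequalities of Young and H\"older,
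\begin{align*}
\|a_j*f'\|_{L^{q_1}(Q)}&\ls|Q|^{1/q_1-1/s}\|f'\|_{L^s(3Q)}\\
&\le|Q|^{1/q_1-1/q_0}\xi^\epsilon\|f'\|_{L^{q_0}(3Q)}
\le L_j\,\xi^\epsilon m_Q^{1/q_1}.
\end{align*}
Hence, for a suitable $C$, the function $F:=(CL_j\xi^\epsilon)^{-1}a_j*f'$
satisfies
$$\int_QF^{p(x)}dx\le|Q|+\int_QF^{q_1}dx\le|Q|+m_Q.$$
Summing over the cubes that meet a fixed ball, we obtain
$\|F\|_{p(\cdot)}\ls1$.
\end{proof}

\begin{lemma}\label{l-liminf}
Let $T_l$, $l\in\nn$, be bounded operators on $X$, and let $\Lambda_l>0$ satisfy
$\sum_l\Lambda_l^{-p_+}=\infty$. Suppose that, for each $u\in X$ with $\|u\|=1$,
$$\|T_lu\|\le d_l(u)+\Lambda_lc_l(u),$$
where $c_l(u),d_l(u)\ge0$, $d_l(u)\to0$ as $l\to\infty$, and
$\sup_ld_l(u)+\sum_lc_l(u)^{p_+}$ is bounded independently of $u$. Then
$\liminf_{l\to\infty}|\ft(T_l)|=0$.
\end{lemma}

\begin{proof}
Let $c_l:=\sum_i\|u_i^*\|c_l(u_i)$. By \eqref{tensor} and dominated convergence,
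$|\ft(T_l)|\le o(1)+\Lambda_lc_l$. By Minkowski's inequality,
$\sum_lc_l^{p_+}<\infty$. Since $\sum_l\Lambda_l^{-p_+}=\infty$, this forces
$\liminf_l\Lambda_lc_l=0$.
\end{proof}

In the next two proofs, we fix $\psi\in C_c^\infty(\rn)$ and a ball $B$
containing the $1$-neighbourhood of $\supp\psi$. By Lemma \ref{l-reduce}(i), it
suffices to show that $\ft(M_\psi)=0$.

\begin{proof}[Proof of Theorem \ref{t-ap}: {\rm(i)} implies {\rm(ii)}]
Let $Z_j:=\{x:\ \dist(x,Z)<2^{-j}\}$. Choose smooth functions $\zeta_j$,
supported in $Z_j$ and equal to $1$ on $Z_{j+2}$, with
$|\partial^\alpha\zeta_j|\ls2^{j|\alpha|}$. Let $T_ju:=\psi\zeta_j(u-E_ju)$.
Since
$$M_\psi=M_{\psi(1-\zeta_j)}+M_{\psi\zeta_j}E_j+T_j,$$
Lemma \ref{l-reduce} shows that $\ft(M_\psi)=\ft(T_j)$ for every $j$.

Let $\|u\|=1$ and $F:=\one_B|u|_k$. For $|\alpha|<k$, Taylor's formula and the
moment conditions on $\eta$ give, for almost every $x\in\supp\psi$,
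$$2^{j(k-|\alpha|)}|\partial^\alpha(u-E_ju)(x)|
\ls2^{jn}\int_{|z|<2^{-j}}\int_0^1F(x-sz)\,ds\,dz\ls a_j*F(x).$$
For $|\alpha|=k$, we have $|\partial^\alpha(u-E_ju)|\ls F+a_j*F$ on $\supp\psi$.
Let $F_l:=F\one_{Z_l\setminus Z_{l+1}}$. By \eqref{thin}, $|Z|=0$. The Leibniz
rule now gives
$$|T_ju|_k\ls\one_{Z_j}(F+a_j*F)\le\one_{Z_j}F+\sum_{l\ge j-1}a_j*F_l.$$
By \eqref{thin} again, Lemma \ref{l-average} applies to $F_l$ with
$\xi=C2^{-d(l-j)}$. Thus, for large $j$,
$$\|T_ju\|\ls\|\one_{Z_j}F\|_{p(\cdot)}+L_jc_j(u),\qquad
c_j(u):=\sum_{l\ge j-1}2^{-\epsilon d(l-j)}\|F_l\|_{p(\cdot)}.$$
The first term is at most $1$ and tends to $0$. By \eqref{modular},
$\sum_l\|F_l\|_{p(\cdot)}^{p_+}\le1$, and hence $\sum_jc_j(u)^{p_+}\ls1$. By (i)
and \eqref{series}, $\sum_jL_j^{-p_+}=\infty$. Lemma \ref{l-liminf} now shows
that $\ft(M_\psi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-ap2}]
Let $T_j:=M_\psi(\Id-E_j)$. By Lemma \ref{l-reduce}(ii), $\ft(M_\psi)=\ft(T_j)$.
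For $\|u\|=1$, the norm $\|T_ju\|$ is at most a constant times the sum of
$\|f-E_jf\|_{p(\cdot)}$ over the functions $f=\one_B\partial^\alpha u$,
$|\alpha|\le k$. Fix such an $f$, and let
$$\lambda_j:=2^{1/\omega(2^{-j})},\qquad\lambda_j':=2^{2jn/(p_--1)}.$$
Write $f=f_j^{(1)}+f_j^{(2)}+f_j^{(3)}$, where
$f_j^{(1)}:=f\one_{\{|f|\le\lambda_j\}}$ and
$f_j^{(2)}:=f\one_{\{\lambda_j<|f|\le\lambda_j'\}}$.

We first show that, if $g$ vanishes outside $B$ and $|g|\le\lambda_j$, then
\begin{equation}\label{low}
\|E_jg\|_{p(\cdot)}\ls\|g\|_{p(\cdot)}+1/\lambda_j.
\end{equation}
After dividing $g$ by the right-hand side, we have $|g|\le\lambda_j^2$ and
$\|g\|_{p(\cdot)}\le1$. Let $Q$, $q_0$, $q_1$ be as in the proof of Lemma
\ref{l-average}. Then $\lambda_j^{q_1-q_0}\ls1$. On $Q$ we have
$|E_jg|\ls|g|_{3Q}\le\lambda_j^2$, and so, by Jensen's inequality,
$$|E_jg(x)|^{p(x)}\ls1+(|g|_{3Q})^{q_0}\ls1+\frac1{|Q|}\int_{3Q}|g(y)|^{p(y)}dy.$$
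Integrating over $Q$ and summing over the cubes near $B$ proves \eqref{low}.

For fixed $N$, we have $E_j(f\one_{\{|f|\le N\}})\to f\one_{\{|f|\le N\}}$ in
$L^{p_+}$, and hence in $L^{p(\cdot)}$. Apply \eqref{low} to
$f\one_{\{N<|f|\le\lambda_j\}}$, and let $j\to\infty$ and then $N\to\infty$. It
follows that $\|f-E_jf_j^{(1)}\|_{p(\cdot)}\to0$. By \eqref{low}, these norms
are also bounded independently of $u$ and $j$. Next,
$$|E_jf_j^{(3)}|\ls2^{jn}\int_{\{|f|>\lambda_j'\}}|f|\,dx
\le2^{jn}(\lambda_j')^{1-p_-}=2^{-jn}.$$
Finally, Lemma \ref{l-average} with $\xi=3^n$ gives
$\|E_jf_j^{(2)}\|_{p(\cdot)}\ls L_j\|f_j^{(2)}\|_{p(\cdot)}$.

Now take $j=j_l:=l!$. By assumption, $j_l\,\omega(2^{-j_l})=o(\log l)$.
Therefore $L_{j_l}=l^{o(1)}$, and $\sum_lL_{j_l}^{-p_+}=\infty$. Moreover,
$(\log\lambda_{j_{l+1}})/j_l\to\infty$, so that
$\lambda_{j_{l+1}}\ge\lambda_{j_l}'$ for all $l\ge l_0$, say. The functions
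$f_{j_l}^{(2)}$, $l\ge l_0$, thus live on disjoint sets, and
$\sum_{l\ge l_0}\|f_{j_l}^{(2)}\|_{p(\cdot)}^{p_+}\le1$ by \eqref{modular}.
Lemma \ref{l-liminf}, applied to the operators $T_{j_l}$, gives
$\ft(M_\psi)=0$.
\end{proof}

\section{Linear extension of traces}\label{s5}

In this last section we show that the log-H\"older condition is also optimal for
the extension of traces. Since $\W(\rn)\subset W^{k,1}_{\rm loc}(\rn)$, the
\emph{trace}
$$\Tr u:=\big(u,\partial_nu,\dots,\partial_n^{k-1}u\big)\big|_{x_n=0}
\in[L^1_{\rm loc}(\rr^{n-1})]^k$$
is defined for every $p\in\cp(\rn)$, and its kernel is closed. We give the
\emph{trace space} $\Tr\W(\rn)$ the quotient norm. Thus no description of this
space is presupposed.

\begin{theorem}\label{t-trace}
Let $\omega$ be a modulus and $\vartheta$ a rate. The operator
$$\Tr:\ \W(\rn)\to\Tr\W(\rn)$$
has a bounded linear right inverse for every $p\in\cp_{\omega,\vartheta}$ if and
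only if $(\omega,\vartheta)$ is logarithmic.
\end{theorem}

\begin{remark}
For log-H\"older continuous exponents, trace spaces were identified in
\cite{dhr09,n16} and \cite[Theorem 4.1]{yzy15}. The sufficiency in Theorem
\ref{t-trace} is a standard Whitney construction, included for completeness. The
necessity is a counterpart, in reflexive spaces, of Peetre's theorem \cite{p79}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t-trace}]
Composition with $\Tr$ shows that a bounded linear right inverse exists if and
only if there is a bounded linear operator $T$ on $\W(\rn)$ such that
\begin{equation}\label{proj}
\Tr\circ\,T=\Tr\qquad\text{and}\qquad T=0\ \text{ on }\ker\Tr.
\end{equation}

\emph{Step 1)} Suppose that $(\omega,\vartheta)$ is not logarithmic. Let $p$ be
as in Lemma \ref{l-exponent}, and assume that $T$ satisfies \eqref{proj}.
Consider a triangle $abc$ in one of the adapted rows. The vertices $a$ and $b$
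lie on the hyperplane $\{x_n=0\}$, so $\mu_a(u)$ and $\mu_b(u)$ depend only on
$\Tr u$. The vertex $c$ is at distance $r_c$ from this hyperplane. Hence
$\Tr g_c=0$ by Lemma \ref{l-partition}(i), and $Tg_c=0$. By \eqref{biorth},
\begin{align*}
1=(\mu_a-\mu_b)(Tg_a)
&=(\mu_a-\mu_c)(T(g_a+g_c))+(\mu_c-\mu_b)(Tg_a)\\
&\le\Delta_T(ac)+\Delta_T(bc).
\end{align*}
Summing over the $N$ triangles and using \eqref{rigid}, we get
$N\ls NK^{-1/p_+}\|T\|$. This is impossible, because $K$ can be arbitrarily
large.

\emph{Step 2)} Suppose that $(\omega,\vartheta)$ is logarithmic, and let
$p\in\cp_{\omega,\vartheta}$. Consider the cubes $Q=Q'\times[s,2s]$ and
$Q=Q'\times[-2s,-s]$, where $Q'\subset\rr^{n-1}$ is a dyadic cube of side length
$s=s_Q\le1$. Choose $\theta_Q\in C_c^\infty(\frac98Q)$ with
$|\partial^\alpha\theta_Q|\ls s_Q^{-|\alpha|}$ and $\sum_Q\theta_Q=1$ on
$\{0<|x_n|<1\}$.

The restriction of $\Tr$ to the polynomials of degree less than $k$ is injective
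as a map into $[L^1([0,1]^{n-1})]^k$. So it has a bounded linear left inverse.
Rescaling this inverse, we obtain polynomials $P_Qu$ of degree less than $k$
which depend linearly on $(\Tr u)|_{Q'}$ alone, and such that $P_Qu=u$ when $u$
is a polynomial of degree less than $k$. The trace and Poincar\'e inequalities
give
\begin{equation}\label{bh}
\sum_{|\alpha|\le k}s_Q^{|\alpha|-k}\int_{20Q}|\partial^\alpha(u-P_Qu)|\,dx
\ls\int_{20Q}|u|_k\,dx.
\end{equation}
Let $Tu:=\sum_Q\theta_QP_Qu$. Clearly $T$ vanishes on $\ker\Tr$.

Let $x\in Q$ and $|\alpha|\le k$, and let $\widetilde Q$ be a cube such that
$\supp\theta_{\widetilde Q}$ meets $Q$. By \eqref{bh} and the equivalence of
norms on polynomials,
$$|\partial^\alpha P_{\widetilde Q}u(x)|
+s_Q^{|\alpha|-k}|\partial^\alpha(P_{\widetilde Q}u-P_Qu)(x)|
\ls\mathcal M(|u|_k)(x).$$
For $0<|x_n|<1$ we can write
$Tu=P_Qu+\sum_{\widetilde Q}\theta_{\widetilde Q}(P_{\widetilde Q}u-P_Qu)$. For
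$|x_n|\ge1$ only cubes of side length comparable to $1$ occur. In both cases,
\begin{equation}\label{max}
|Tu|_k\ls\mathcal M(|u|_k)\quad\text{on }\{x_n\ne0\}.
\end{equation}
If $u\in C_c^\infty(\rn)$, then Taylor's formula gives
$\partial^\alpha(Tu-u)=O(|x_n|^{k-|\alpha|})$ for $|\alpha|\le k$ and
$0<|x_n|<1$. Hence $Tu$ is a compactly supported function in
$W^{k,\infty}(\rn)$ with $\Tr(Tu)=\Tr u$. By \eqref{max} and Remark
\ref{r-basic}(i), $T$ is bounded on $\W(\rn)$ and satisfies \eqref{proj}.
\end{proof}

\end{document}
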